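\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\newcommand{\sing}{\mathrm{sing}}
\DeclareMathOperator{\Ht}{ht}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Bx}{Box}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Flatness of the iterated Segre mappings]{Flatness and singularities of the iterated Segre mappings of a real submanifold in complex space}
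\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \emph{Mathematics Subject Classification.} 32V40, 32H02, 14B05}
\maketitle

\section{Introduction}

Consider a germ at $0$ of a smooth generic submanifold $M\subset\C^N$, of codimension $d\ge1$ and CR dimension $n=N-d\ge1$, and write $\rho(Z,\bar Z)$ for the Taylor series of a defining function of $M$. In the terminology of Baouendi, Ebenfelt and Rothschild \cite{Dyn}, a \emph{Segre variety mapping} is a formal mapping $\gamma\colon(\C^N\times\C^n,0)\to(\C^N,0)$ with $\rho(\gamma(\zeta,t),\zeta)=0$ and $\rk\partial\gamma/\partial t(0)=n$. It generates the \emph{iterated Segre mappings} $v^j\colon(\C^{nj},0)\to(\C^N,0)$ by the rule
\[
v^0=0,\qquad v^{j}(t^1,\dots,t^{j})=\gamma\big(\bar v^{j-1}(t^1,\dots,t^{j-1}),t^{j}\big).
\]
By the main theorem of \cite{Dyn}, the generic rank of $v^j$ becomes stationary at an index $k_0\le d+1$, and its final value is $N$ exactly when $M$ is of finite type at $0$ in the sense of Kohn and Bloom--Graham. That theorem describes $v^j$ at a generic point. In this paper we bound, in an optimal way, all the sets on which the rank of $v^j$ drops, and we describe the fiber of $v^j$ over the origin.

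From now on we write $t=(t^1,\dots,t^j)$. Let $\Delta^j_s\subset\C\dbl t\dbr$ be the ideal generated by the minors of size $s+1$ of $\partial v^j/\partial t$. Its height $\Ht\Delta^j_s$ is the codimension of the locus where $v^j$ has rank at most $s$. (The unit ideal has height $\infty$.) The local ring of the fiber of $v^j$ over $0$ is
\[
A_j:=\C\dbl t\dbr/(v^j_1,\dots,v^j_N).
\]
We call $v^j$ \emph{flat} if the homomorphism $f\mapsto f\circ v^j$ is flat, or equivalently if $\dim A_j=nj-N$. Our main result is the following.

\begin{Thm}\label{main}
Let $M\subset\C^N$ be a smooth generic submanifold of codimension $d$ through $0$, with iterated Segre mappings $v^j$. Each of the conditions below implies the others.
\begin{enumerate}
\item[(i)] $M$ is of finite type at $0$.
\item[(ii)] For all $j\ge1$ and $n\le s<N$,
\begin{equation}\label{codim}
\Ht\Delta^j_s\ \ge\ \frac{j+n-1-s}{2}.
\end{equation}
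\item[(iii)] $v^j$ is flat for every $j\ge 2d+1$.
\item[(iv)] $v^j$ is flat for some $j$.
\end{enumerate}
When $M$ is real-analytic and $\gamma$ is convergent, they are also equivalent to:
\begin{enumerate}
\item[(v)] $v^{2d+1}$ is an open mapping on a neighborhood of $0$.
\end{enumerate}
\end{Thm}

The finite type criterion of \cite{Dyn} is the single case $j=d+1$, $s=N-1$ of \eqref{codim}.

The mapping $v^{2d+1}$ also determines the type itself. If $M$ is of finite type, its \emph{H\"ormander numbers} $2\le m_1\le\dots\le m_d$ are defined as follows: for each $k\ge1$, the commutators of length at most $k$ of the $(1,0)$ and $(0,1)$ vector fields tangent to $M$ span at $0$ a space of dimension $2n+\#\{\beta:m_\beta\le k\}$.

\begin{Thm}\label{main-2}
Let $M$ be of finite type at $0$, and let $j\ge2d+1$.
\begin{enumerate}
\item[(i)] If $\fm$ is the maximal ideal of $A_j$, then
\[
\sum_{k\ge0}\dim_\C(\fm^k/\fm^{k+1})\,x^k=\frac{(1-x^{m_1})\cdots(1-x^{m_d})}{(1-x)^{n(j-1)}}.
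\]
In particular, $A_j$ has multiplicity $m_1\cdots m_d$, and it determines $m_1,\dots,m_d$.
\item[(ii)] Suppose that $M$ is real-analytic and $\gamma$ is convergent. There are holomorphic coordinates $(z,w)\in\C^n\times\C^d$ and a constant $\Lambda>1$ such that, for all small $r>0$,
\[
\Bx(r/\Lambda)\subset v^j(\{|t|<r\})\subset\Bx(\Lambda r),
\]
where $\Bx(r)=\{|z_k|<r,\ |w_\beta|<r^{m_\beta}\text{ for all }k,\beta\}$.
\end{enumerate}
\end{Thm}

Further iteration improves the singularities of the fiber.

\begin{Thm}\label{main-3}
Let $M$ be of finite type at $0$.
\begin{enumerate}
\item[(i)] If $k\ge0$ and $j\ge2d+2k+3$, then $A_j$ is a complete intersection which is regular in codimension $k$. Thus $A_j$ is reduced for $j\ge2d+3$, normal for $j\ge2d+5$, and factorial for $j\ge2d+9$.
\item[(ii)] If $j\ge 2d(m_d-1)+3$, then $A_j$ has rational singularities.
\end{enumerate}
\end{Thm}

For every $n$ and $d$, one example shows that the estimate \eqref{codim} and the thresholds $2d+1$ and $2d+2k+3$ are best possible.

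\begin{Thm}\label{main-4}
The submanifold of $\C^n\times\C^d$ given by $\im w_\beta=|z_1|^{4\beta}$, $\beta=1,\dots,d$, is of finite type at $0$ and has the following properties.
\begin{enumerate}
\item[(i)] $\Ht\Delta^j_s=\max\big(0,\lceil(j+n-1-s)/2\rceil\big)$ for all $j\ge1$ and $n\le s<N$.
\item[(ii)] If $j\le2d$, then $v^j$ is not flat, and the image under $v^j$ of a small neighborhood of $0$ is not a neighborhood of $0$.
\item[(iii)] If $2d+1\le j\le2d+2k+2$, then $A_j$ is not regular in codimension $k$.
\end{enumerate}
\end{Thm}

We do not claim that the bound in Theorem \ref{main-3} (ii) is optimal. For $n=1$ it is so up to a factor which tends to $2$ for large $m_d$; see Remark \ref{rem-rat}. Submanifolds of infinite type are treated in Theorem \ref{formal-main}.

The iterated Segre mappings and their images, the Segre sets, go back to Baouendi--Ebenfelt--Rothschild \cite{Acta}, where the rank criterion is proved for real-analytic $M$ by passing to a weighted homogeneous model. We use the same model in \S\ref{model}. Merker \cite{Merker} derived the criterion from the two foliations of the complexification of $M$, and we adopt his point of view. The strongest earlier result known to us on the fiber over $0$ is that, for $M$ of finite type, $v^{2k_0}$ is a submersion at \emph{some} points of this fiber. Consequently the Segre set of order $2k_0\le2d+2$ is a neighborhood of $0$; see Zaitsev \cite{Z}, \cite[Theorem 2.6]{Merker}, and \cite[Theorem 2.4]{Dyn}. This gives no control of the other components of the fiber, and so does not yield flatness or openness. When $k_0\le d$ it covers a neighborhood of $0$ in fewer steps than Theorem \ref{main} does. However, the optimal universal bound $2d+1$ cannot be reached by producing submersive points, because $v^{2d+1}$ may be critical on its whole zero fiber (Remark \ref{rem-sub}; compare the remarks after Theorem 2.6 in \cite{Merker}).

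The progression from flat mappings to reduced, normal and rationally singular fibers is modeled on the work of Glazer--Hendel \cite{GH} on convolutions of dominant morphisms into an algebraic group. In our situation there is no group, and a single step is never dominant. Theorem \ref{main-2} (ii) is a ball-box estimate in the spirit of Nagel--Stein--Wainger \cite{NSW}; its point is the number of steps. Our basic tool is a count of the dimension of a family of Segre chains, made from both ends of the chain (\S\ref{count}). It may be viewed as an algebraic relative of the two-parameter refinement arguments of Tao--Wright \cite{TW}. The lifting of commutators which accompanies it extends an argument in \cite[\S7]{Dyn}. Rational singularities are detected by the jet criterion of Musta\c t\u a \cite{Mus}.

\section{Preliminaries and a general statement for formal manifolds}\label{prelim}

After a linear change of coordinates we may write $Z=(z,w)$ and $\zeta=(\chi,\tau)$ in $\C^n\times\C^d$, and solve $\rho(Z,\zeta)=0$ in the form $w=Q(z,\chi,\tau)$. The reality of $\rho$ gives
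\begin{equation}\label{reality}
Q\big(z,\chi,\bar Q(\chi,z,w)\big)=w,\qquad \bar Q\big(\chi,z,Q(z,\chi,\tau)\big)=\tau.
\end{equation}
A \emph{formal generic manifold} $\cM\subset\C^N\times\C^N$ is one defined by $w=Q$, where $Q(0)=0$ and \eqref{reality} holds. We always use the Segre variety mapping
\[
\gamma(\zeta,z)=(z,Q(z,\zeta)).
\]
Nothing is lost by this choice. By \cite[\S4]{Dyn}, another $\gamma$ replaces $v^j$ by $v^j\circ F$ with $F$ invertible. The mapping $F$ comes from the implicit function theorem, so it converges if the data do. A change of coordinates $H$ in $\C^N$, with the corresponding change of $\gamma$, replaces $v^j$ by $H\circ v^j$.

We identify $\cM$ with $\C^{2n+d}$ by means of $y=(z,\chi,\tau)$. The projections of $\cM$ to the two factors $\C^N$ are then
\[
\pi(y)=(z,Q(y)),\qquad\tilde\pi(y)=(\chi,\tau).
\]
By \eqref{reality}, $(\chi,\pi(y))$ is a second coordinate system on $\cM$. In particular $\pi$, $\gamma$ and $\bar\gamma$ are submersions. For $1\le k\le n$ put
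\begin{equation}\label{L}
L_k=\frac{\partial}{\partial\chi_k}+\sum_{\beta=1}^d\bar Q_{\beta,\chi_k}(\chi,\pi(y))\frac{\partial}{\partial\tau_\beta},\qquad
\tilde L_k=\frac{\partial}{\partial z_k}.
\end{equation}
In the second coordinate system $L_k$ is $\partial/\partial\chi_k$. Hence the $L_k$ commute and form a basis of the kernel of the Jacobian matrix of $\pi$, and they remain a basis of the kernel after any change of the coefficient ring. The same holds for the $\tilde L_k$ and $\tilde\pi$.

By a \emph{commutator} we mean an iterated bracket, of length at least one, of the fields \eqref{L}. These fields are bases for the $(0,1)$ and $(1,0)$ vector fields on $\cM$, so the type and the H\"ormander numbers can be computed from their commutators. Define $e\ge 0$ by requiring that the values at $0$ of all commutators span a space of dimension $2n+d-e$. Finite type means that $e=0$.

We quote the following from \cite[Theorems 1.3 and 2.3]{Dyn}: there are $f_1,\dots,f_e\in\C\dbl Z\dbr$, with linearly independent differentials at $0$, such that
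\begin{equation}\label{orbit}
f_1\circ v^j=\dots=f_e\circ v^j=0\quad\text{for all } j.
\end{equation}
Let $\mathcal W\subset\C^N$ be the formal manifold of dimension $N-e$ which they define.

\begin{Thm}\label{formal-main}
Let $\cM$ be a formal generic manifold of codimension $d$, with $e$ and $\mathcal W$ as above, and let $j\ge1$.
\begin{enumerate}
\item[(i)] The inequality \eqref{codim} holds for $n\le s<N-e$.
\item[(ii)] The ideal $(v^j)+\Delta^j_{N-e-1}$ has height at least $n+\lfloor(j-1)/2\rfloor$.
\item[(iii)] $\Ht(v^j)\ge\min\big(N-e,\,n+\lfloor(j-1)/2\rfloor\big)$. If $j\ge2(d-e)+1$, then $v^j$ is flat as a mapping into $\mathcal W$.
\end{enumerate}
\end{Thm}

We shall use two standard facts about a formal mapping $F\colon(\C^k,0)\to(\C^p,0)$. First, $F$ is flat if and only if $\Ht(F)=p$, that is, if and only if its components form a regular sequence \cite[Theorems 15.1, 17.4, 23.1]{Mat}. Second, a convergent flat $F$ is open near $0$. Indeed, adjoining $k-p$ generic linear forms to $F$ gives a finite holomorphic germ $(\C^k,0)\to(\C^k,0)$, and such a germ is open near $0$.

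Theorems \ref{formal-main}, \ref{main} and \ref{main-3} (i) are proved in \S\S\ref{count}--\ref{pfmain}. Theorems \ref{main-2}, \ref{main-3} (ii) and \ref{main-4} are proved in \S\ref{model}, \S\ref{jets} and \S\ref{examples}, respectively.

\section{A dimension count along Segre chains}\label{count}

Fix $j$. For $0\le i\le j$, let $u^i=v^i$ if $j-i$ is even, and $u^i=\bar v^i$ if $j-i$ is odd. Thus $u^0=0$, $u^j=v^j$, and
\begin{equation}\label{chain}
u^i=\gamma(u^{i-1},t^i)\quad(j-i\text{ even}),\qquad u^i=\bar\gamma(u^{i-1},t^i)\quad(j-i\text{ odd}).
\end{equation}
The first $n$ components of $u^i$ are $t^i$, where we set $t^0=0$. For $1\le i\le j$ define a mapping $p^i$ into $\cM$ by $p^i=(t^i,u^{i-1})$ if $j-i$ is even, and $p^i=(t^{i-1},u^i)$ if $j-i$ is odd. By \eqref{reality}, the mappings $\pi\circ p^i$ and $\tilde\pi\circ p^i$ are $u^{i-1}$ and $u^i$, in an order which depends on the parity.

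The next definition will be applied both to subvarieties of $t$-space ($\ell=1$) and to varieties of jets of curves in $t$-space. Let $\cP=\C\dbl t\dbr$. If $Q$ is a polynomial, we also allow $\cP=\C[t]$.

\begin{Def}\label{family}
Let $K\supset\C$ be a field, $\ell\ge1$, and $S=K[\eps]/(\eps^\ell)$. A \emph{family of order $\ell$} consists of a $\C$-algebra homomorphism $\phi\colon\cP\to S$ and a $K$-vector space $T$ of $\C$-derivations of $K$ which is closed under brackets. We let $T$ act on $S$ coefficientwise, and for $F\in\cP^k$ we define the $K$-linear map $F_*\colon T\to S^k$ by $F_*\delta=\delta\phi(F)$. We require:
\begin{enumerate}
\item[(a)] $F_*=\phi(\partial F/\partial t)\,t_*$ for all $F$;
\item[(b)] $t_*\colon T\to S^{nj}$ is injective, and its image is an $S$-submodule.
\end{enumerate}
The \emph{codimension} of the family is $c=nj\ell-\dim_KT$.
\end{Def}

Fix a family, and let $\dim$ mean $\dim_K$ in this section. By (a) and (b), $E_i:=p^i_*T$ is a submodule of $S^{2n+d}$. Set
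\[
h_i=\dim u^i_*T,\qquad a_i=n\ell+h_{i-1}-\dim E_i,\qquad b_i=n\ell+h_i-\dim E_i .
\]
For a vector field $Y$ on $\cM$, let $Y(p^i)\in S^{2n+d}$ be obtained by composing the coefficients of $Y$ with $p^i$ and applying $\phi$. Let $H_i$ and $\tilde H_i$ be the free modules spanned by the $L_k(p^i)$ and by the $\tilde L_k(p^i)$. They have dimension $n\ell$, and they are the kernels of the Jacobian matrices of $\pi$ and $\tilde\pi$ at $p^i$. These two matrices map $E_i$ onto $u^{i-1}_*T$ and $u^i_*T$, in some order. Therefore
\begin{equation}\label{defect}
a_i,\ b_i\quad\text{are, in some order,}\quad \dim H_i/(H_i\cap E_i),\ \ \dim\tilde H_i/(\tilde H_i\cap E_i).
\end{equation}
In particular $a_i,b_i\ge0$.

\begin{Pro}\label{ineq}
For every family we have $b_1=n\ell$ and
\begin{equation}\label{ineq-1}
\sum_{i=1}^j(a_i+b_i)\le2c+h_j.
\end{equation}
If $\phi(v^j)=0$ and $j\ge2$, then
\begin{equation}\label{ineq-2}
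\sum_{i=2}^{j-1}(a_i+b_i)\le2(c-n\ell).
\end{equation}
\end{Pro}

\begin{proof}
Each component of $p^i$ is a component of $u^{i-1}$ or of $u^i$, and both of these mappings factor through $p^i$. Hence
\begin{equation}\label{ker}
\ker p^i_*=\ker u^{i-1}_*\cap\ker u^i_*.
\end{equation}
As $u^0=0$, we get $\dim E_1=h_1$, that is, $b_1=n\ell$.

Let $T_i=\ker u^0_*\cap\dots\cap\ker u^i_*$. Then $T_0=T$, and $T_j\subset\ker t_*=0$. By \eqref{ker}, $T_{i-1}/T_i$ embeds in $\ker u^{i-1}_*/\ker p^i_*$, which has dimension $\dim E_i-h_{i-1}=n\ell-a_i$. Summing over $i$ gives $\sum a_i\le c$. On the other hand, $b_i-a_i=h_i-h_{i-1}$ and $h_0=0$, so $\sum b_i=\sum a_i+h_j$. This proves \eqref{ineq-1}.

If $\phi(v^j)=0$, then $u^j_*=0$. Thus $h_j=0$, and \eqref{ker} gives $a_j=n\ell$. Removing the terms $i=1$ and $i=j$ from \eqref{ineq-1}, we obtain \eqref{ineq-2}.
\end{proof}

\begin{Pro}\label{bracket}
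Let $m\ge2$, and let $Y$ be a commutator of length at most $m$. Then
\[
\eps^{(m-1)(a_i+b_i)}\,Y(p^i)\in E_i,\qquad 1\le i\le j.
\]
\end{Pro}

\begin{proof}
An $S$-module of dimension $a$ is annihilated by $\eps^a$. So \eqref{defect} shows that $\eps^aL_k(p^i)$ and $\eps^b\tilde L_k(p^i)$ lie in $E_i$, where $(a,b)$ is a permutation of $(a_i,b_i)$.

Suppose that $\delta_1,\delta_2\in T$ satisfy $p^i_*\delta_1=\eps^{k_1}Y_1(p^i)$ and $p^i_*\delta_2=\eps^{k_2}Y_2(p^i)$. By (a) and the chain rule,
\[
p^i_*[\delta_1,\delta_2]=\eps^{k_2}\delta_1\big(Y_2(p^i)\big)-\eps^{k_1}\delta_2\big(Y_1(p^i)\big)=\eps^{k_1+k_2}[Y_1,Y_2](p^i).
\]
By induction, if $Y$ has $\lambda$ entries among the $L_k$ and $\mu$ entries among the $\tilde L_k$, then $\eps^{\lambda a+\mu b}Y(p^i)\in E_i$. Fields of the same kind commute, so either $Y=0$ or $\lambda,\mu\le m-1$. Since $E_i$ is an $S$-module, the proposition follows.
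\end{proof}

\section{Proofs of Theorems \ref{formal-main}, \ref{main} and \ref{main-3} (i)}\label{pfmain}

Let $\fp$ be a prime ideal of $\cP=\C\dbl t\dbr$, let $K$ be the field of fractions of $\cP/\fp$, and let $\phi\colon\cP\to K$ be the natural map. Denote by $r(\fp)$ the rank of $\phi(\partial v^j/\partial t)$.

The map $f\mapsto\phi(\partial f/\partial t)$ induces a $K$-linear map $\fp\cP_\fp/\fp^2\cP_\fp\to K^{nj}$. Since $\cP_\fp$ is regular, it follows that
\begin{equation}\label{grad}
\dim_K\operatorname{span}\{\phi(\partial f/\partial t):f\in\fp\}\le\Ht\fp .
\end{equation}
Each $\xi\in K^{nj}$ which annihilates this span defines a derivation $\delta_\xi$ of $K$ by $\delta_\xi\phi(f)=\phi(\partial f/\partial t)\cdot\xi$. These derivations form a vector space $T$. It is closed under brackets, because
\[
[\delta_\xi,\delta_\eta]\phi(f)=\phi(\partial f/\partial t)\cdot(\delta_\xi\eta-\delta_\eta\xi)
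\]
and the left side vanishes for $f\in\fp$. We have thus attached to $\fp$ a family of order $1$ and of codimension $c\le\Ht\fp$.

\begin{Lem}\label{positive}
If $r(\fp)<N-e$, then $a_i+b_i\ge1$ for $i=1,\dots,j$.
\end{Lem}

\begin{proof}
Let $r_i$ be the rank of $\phi(\partial u^i/\partial t)$. Then $h_i\le r_i$ and $r_j=r(\fp)$. As $u^{i-1}$ does not involve $t^i$, the Jacobian matrix of $(u^{i-1},t^i)$ has rank $r_{i-1}+n$ over $K$. The Jacobian matrices of the submersions $\gamma$ and $\bar\gamma$ have kernels of dimension $n$ over $K$. Hence $r_i\ge r_{i-1}$ by \eqref{chain}, and so $h_i\le r(\fp)$ for all $i$.

Suppose that $a_i=b_i=0$. By Proposition \ref{bracket}, $Y(p^i)\in E_i$ for every commutator $Y$. Choose $2n+d-e$ commutators which are independent at $0$. Some maximal minor of their coefficient matrix is a unit, so the corresponding vectors $Y(p^i)$ are independent over $K$. Thus $h_i=\dim E_i-n\ge N-e$, which contradicts $h_i\le r(\fp)$.
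\end{proof}

\begin{proof}[Proof of Theorem \ref{formal-main}]
If $\fp\supset\Delta^j_s$ with $s<N-e$, then $h_j\le r(\fp)\le s$. Lemma \ref{positive}, the equality $b_1=n$, and \eqref{ineq-1} give
\[
n+j-1\le2\Ht\fp+s.
\]
This is (i).

If $\fp\supset(v^j)+\Delta^j_{N-e-1}$ and $j\ge2$, then Lemma \ref{positive} and \eqref{ineq-2} give $j-2\le2(\Ht\fp-n)$. This is (ii), since $\lceil(j-2)/2\rceil=\lfloor(j-1)/2\rfloor$. For $j=1$, (ii) holds because $\fp$ contains the components of $t^1$.

Now let $\fp\supset(v^j)$ with $\Ht\fp<N-e$. By \eqref{grad} we have $r(\fp)<N-e$, so (ii) applies to $\fp$. This proves the inequality in (iii). For $j\ge2(d-e)+1$ it reads $\Ht(v^j)\ge\dim\mathcal W$, which gives flatness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{formal-main} with $e=0$ shows that (i) implies (ii) and (iii). Clearly (iii) implies (iv). In the convergent case it implies (v), as flat mappings are open.

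If (i) fails, then $e\ge1$, and \eqref{orbit} gives $f_1\circ v^j=0$ with $df_1(0)\ne0$. A flat local homomorphism is injective, so (iv) fails. Differentiation shows that $\Delta^j_{N-1}=0$ for all $j$. Hence (ii) fails, and by Sard's theorem so does (v).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3} (i)]
Since $v^j$ is flat, $A_j$ is a complete intersection. Let $\fp\supset(v^j)$ define a prime of height at most $k$ in $A_j$. Then
\[
\Ht\fp\le N+k<n+\lfloor(j-1)/2\rfloor,
\]
so $r(\fp)=N$ by Theorem \ref{formal-main} (ii). The components of $v^j$ are therefore independent in $\fp\cP_\fp/\fp^2\cP_\fp$, and $(A_j)_\fp$ is regular. The remaining assertions follow from Serre's criteria ($k=0,1$), and from Grothendieck's theorem that a local complete intersection which is regular in codimension $3$ is factorial \cite[XI, Corollaire 3.14]{SGA}.
\end{proof}

\section{The homogeneous model; proof of Theorem \ref{main-2}}\label{model}

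Let $M$ be of finite type at $0$. Give weight $1$ to $z$, $\bar z$, $\chi$, and weight $m_\beta$ to $w_\beta$, $\bar w_\beta$, $\tau_\beta$. By the theorem of Bloom and Graham (\cite{BG}; see also \cite[Chapter IV]{Book}), there are holomorphic coordinates in which $M$ is given by
\begin{equation}\label{BGform}
\im w_\beta=P_\beta(z,\bar z,\re w_1,\dots,\re w_{\beta-1})+R_\beta(z,\bar z,\re w),\qquad\beta=1,\dots,d.
\end{equation}
Here $P_\beta$ is a real polynomial, homogeneous of weight $m_\beta$, and the Taylor series of $R_\beta$ contains only terms of higher weight.

Let $M^0$ be obtained by omitting the $R_\beta$, and let $Q^0$, $L^0_k$, $\tilde L^0_k$, $v^j_0$ be the objects attached to $M^0$. The equations of $M^0$ are triangular, so $Q^0_\beta$ is a polynomial, homogeneous of weight $m_\beta$. Solving the complexification of \eqref{BGform} weight by weight, we see that $Q_\beta-Q^0_\beta$ contains only terms of weight greater than $m_\beta$.

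\begin{Lem}\label{model-lem}
\begin{enumerate}
\item[(i)] The commutators of length at most $m_d$ of the $L^0_k$, $\tilde L^0_k$ span $\C^{2n+d}$ at every point. In particular $M^0$ is of finite type.
\item[(ii)] The components of $v^j_0$ are homogeneous polynomials in $t$ of degrees $1,\dots,1$, $m_1,\dots,m_d$. Each differs from the corresponding component of $v^j$ by terms of higher degree.
\end{enumerate}
\end{Lem}

\begin{proof}
Part (ii) follows by induction on $j$ from $v^j=(t^j,Q(t^j,\bar v^{j-1}))$.

For (i), let $V_k$ be the span of the coordinate directions of weight $k$ in $y$-space, and give each coordinate vector field the negative of the weight of its coordinate. By \eqref{L}, the fields of $M^0$ are homogeneous of weight $-1$, and those of $M$ differ from them by terms of higher weight. Hence a commutator $Y$ of length $k$ differs from the corresponding commutator $Y^0$ by terms of weight greater than $-k$. It follows that $Y(0)\in V_1\oplus\dots\oplus V_k$, and that $Y^0(0)$ is the component of $Y(0)$ in $V_k$.

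By the definition of the $m_\beta$, the values at $0$ of the commutators of length at most $k$ span a space of the same dimension as $V_1\oplus\dots\oplus V_k$. They therefore span this sum, and so the vectors $Y^0(0)$ with $Y$ of length $k$ span $V_k$. This proves (i) at $0$, and hence near $0$. The weighted dilations multiply each $Y^0$ by a constant, so (i) holds everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-2}]
Theorem \ref{main}, applied to $M^0$, shows that the components of $v^j_0$ form a regular sequence. By Lemma \ref{model-lem} (ii), they are the initial forms of the components of $v^j$. When the initial forms of a set of generators form a regular sequence, they generate the initial ideal \cite{VV}. Thus
\begin{equation}\label{cone}
\gr_\fm A_j=\C[t]/(v^j_0).
\end{equation}
This graded complete intersection has the Hilbert series and the multiplicity stated in (i). The coefficient of $x$ in the series is $n(j-1)$. So $A_j$ determines the polynomial $\prod(1-x^{m_\beta})$, and with it the $m_\beta$.

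For (ii), let $D_r(z,w)=(rz,r^{m_1}w_1,\dots,r^{m_d}w_d)$ and $F_r(t)=D_r^{-1}v^j(rt)$. By Lemma \ref{model-lem} (ii), $F_r\to v^j_0$ uniformly on the closed unit ball as $r\to0$. The $F_r$ are thus uniformly bounded there, which gives the second inclusion.

The cone $\{v^j_0=0\}$ has codimension $N$, so some linear subspace $E\subset\C^{nj}$ of dimension $N$ meets it only at $0$. Choose $\eta>0$ with $|v^j_0|\ge2\eta$ on the unit sphere of $E$. If $r$ is small and $|Z|<\eta$, then $|F_r-Z-v^j_0|<|v^j_0|$ on that sphere. By Rouch\'e's theorem for holomorphic mappings, $F_r-Z$ has a zero in the open unit ball of $E$. Hence $v^j(\{|t|<r\})$ contains $D_r(\{|Z|<\eta\})$, which gives the first inclusion.
\end{proof}

\section{Jets of closed chains; conclusion of the proof of Theorem \ref{main-3}}\label{jets}

Put $m=m_d$ and assume that $j\ge2d(m-1)+3$. Until the last proof of this section we work with $M^0$ and drop the index $0$. All mappings are then polynomial, and $\pi$, $\tilde\pi$, $\gamma$, $\bar\gamma$ are submersions everywhere.

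Let $X\subset\C^{nj}$ be the scheme defined by $v^j=0$. It is a cone and a complete intersection of dimension $q=nj-N$. Let $J_\ell X$ be the algebraic set of points of $X$ with values in $\C[\eps]/(\eps^\ell)$; we use the same notation for affine spaces. For $G\subset X$, let $J_\ell X|_G$ be the set of jets whose base point lies in $G$. Over the smooth locus of $X$, $J_\ell X$ is a bundle with fiber $\C^{(\ell-1)q}$.

\begin{Pro}\label{crucial}
For every $\ell\ge1$, $\dim J_\ell X|_{X_\sing}<\ell q$.
\end{Pro}

Three lemmas are needed for the proof.

\begin{Lem}\label{module}
Let $C$ be an irreducible component of $J_\ell X$, with function field $K$. Let $\phi\colon\C[t]\to K[\eps]/(\eps^\ell)$ be its generic point, and let $T$ be the space of all $\C$-derivations of $K$. Then $(\phi,T)$ is a family of order $\ell$ and of codimension $c\le N\ell$, with $\phi(v^j)=0$.
\end{Lem}

\begin{proof}
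The set $J_\ell X$ is defined by $N\ell$ equations in $\C^{nj\ell}$, so $c=nj\ell-\dim C\le N\ell$. Condition (a) of Definition \ref{family} is the chain rule for polynomials. The map $t_*$ identifies $T$ with the space of rational vector fields on $C$. It remains to show that the tangent space of $C$ at a general point is stable under multiplication by $\eps$.

Let $x_0$ be a smooth point of $C$ which lies on no other component, and let $x_1$ be tangent to $C$ at $x_0$. Choose a holomorphic curve $x(\sigma)=\sum_{k\ge0}x_k\sigma^k$ in $C$ with these first two coefficients. The identity $v^j(x(\sigma))=0$ holds in $(\C[\eps]/(\eps^\ell))\dbl\sigma\dbr$, and it persists when $\sigma$ is replaced by $\eps\sigma$. Thus $\sigma\mapsto\sum_{k<\ell}\eps^kx_k\sigma^k$ is a curve in $J_\ell X$ through $x_0$. It lies in $C$ for small $\sigma$, and its initial velocity is $\eps x_1$.
\end{proof}

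\begin{Lem}\label{cylinder}
For each irreducible component $C$ of $J_\ell X$ there is an index $i$, $2\le i\le j-1$, such that the closure $U$ of $u^i(C)$ in $J_\ell\C^N$ is invariant under translation by $\eps^{\ell-1}\C^N$.
\end{Lem}

\begin{proof}
By Lemma \ref{module} and \eqref{ineq-2}, $\sum_{i=2}^{j-1}(a_i+b_i)\le2d\ell$. Since $j-2>2d(m-1)$, some index $i$ in this range satisfies $(m-1)(a_i+b_i)\le\ell-1$.

By Lemma \ref{model-lem} (i) and the Nullstellensatz, the commutators of length at most $m$ generate the module of all polynomial vector fields on $\cM$. Proposition \ref{bracket} therefore gives $\eps^{\ell-1}S^{2n+d}\subset E_i$. As $\pi$ and $\tilde\pi$ are submersions, $\eps^{\ell-1}S^N\subset u^i_*T$.

Given $\eta\in\eps^{\ell-1}\C^N$, choose $\delta\in T$ with $u^i_*\delta=\eta$. If a polynomial $g$ on $J_\ell\C^N$ vanishes on $U$, then $g(\phi(u^i))=0$. Applying $\delta$, we find that the directional derivative $\partial_\eta g$ also vanishes on $U$. By iteration and Taylor's formula, $U+\eta\subset U$.
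\end{proof}

Next we cut a closed chain into two halves. Define polynomial mappings $\hat u^i(t^i,\dots,t^{j-1})$ by descending induction:
\[
\hat u^j=0,\qquad\hat u^{i-1}=\bar\gamma(\hat u^i,t^{i-1})\quad(j-i\text{ even}),\qquad \hat u^{i-1}=\gamma(\hat u^i,t^{i-1})\quad(j-i\text{ odd}).
\]
The points of $X$ with values in any $\C$-algebra correspond to the sequences $0=u^0,u^1,\dots,u^j=0$ whose consecutive pairs, suitably ordered, lie on $\cM$. By \eqref{reality}, such a sequence can be generated from either end. Hence, for each $i$ with $2\le i\le j-1$, setting $t'=(t^1,\dots,t^i)$ and $t''=(t^i,\dots,t^{j-1})$ gives an isomorphism of schemes
\begin{equation}\label{cut}
X\cong\{(t',t'')\in\C^{ni}\times\C^{n(j-i)}:u^i(t')=\hat u^i(t'')\}.
\end{equation}
(The first $n$ equations say that the two copies of $t^i$ agree.) Let $G_i\subset X$ be the closed set where $u^i$ fails to be a submersion at $t'$ and $\hat u^i$ also fails to be a submersion at $t''$. By \eqref{cut}, $X_\sing\subset G_i$.

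\begin{Lem}\label{small}
$\dim G_i<q$ for $2\le i\le j-1$.
\end{Lem}

\begin{proof}
Let $C$ be a component of $X$. By Lemma \ref{cylinder} with $\ell=1$, there is $k$ such that $u^k|_C=\hat u^k|_C$ has dense image in $\C^N$. At a general point of $C$, both $u^k$ and $\hat u^k$ are therefore submersions. Since $\gamma$ and $\bar\gamma$ are submersions, the same is true of $u^i$ for $i\ge k$ and of $\hat u^i$ for $i\le k$. So no $G_i$ contains $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crucial}]
The case $\ell=1$ follows from Lemma \ref{small}. Let $\ell\ge2$ and assume the assertion for $\ell-1$. Treating smooth and singular base points separately, we obtain from Lemma \ref{small}
\begin{equation}\label{induct}
\dim J_{\ell-1}X|_{G_i}<(\ell-1)q,\qquad2\le i\le j-1.
\end{equation}

Suppose that the assertion fails for $\ell$. A component of $J_\ell X$ which contains a jet with smooth base point has dimension $\ell q$, and its part over $X_\sing$ has smaller dimension. So there is a component $C$ of $J_\ell X$ which lies over $X_\sing$ and has $\dim C\ge\ell q$. Take $i$ and $U$ from Lemma \ref{cylinder}. Using \eqref{cut}, let $C'\subset J_\ell\C^{ni}$ and $C''\subset J_\ell\C^{n(j-i)}$ be the closures of the two projections of $C$. The varieties $C$, $C'$, $C''$ all dominate $U$, and $C\subset C'\times_UC''$. Comparing general fibers over $U$ gives
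\[
\dim C\le\dim C'+\dim C''-\dim U.
\]

Let $U_1\subset J_{\ell-1}\C^N$ be the image of $U$ under truncation. By the invariance of $U$, it is a variety of dimension $\dim U-N$. Since $C'$ and $C''$ dominate $U_1$, the set $B=C'\times_{U_1}C''$ satisfies
\[
\dim B\ge\dim C'+\dim C''-\dim U_1\ge\dim C+N\ge\ell q+N.
\]

A point of $B$ is a pair of jets with $u^i(t')\equiv\hat u^i(t'')$ modulo $\eps^{\ell-1}$. By \eqref{cut}, truncation maps $B$ into $J_{\ell-1}X$, with fibers of dimension at most $nj$. Because $C$ lies over $X_\sing\subset G_i$, the base point of every jet in $C'$ is critical for $u^i$, and the base point of every jet in $C''$ is critical for $\hat u^i$. Hence the image of $B$ lies over $G_i$, and
\[
\dim J_{\ell-1}X|_{G_i}\ge\ell q+N-nj=(\ell-1)q.
\]
This contradicts \eqref{induct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-3} (ii)]
At a singular point, the Zariski tangent space of $X$ has dimension at least $q+1$. Proposition \ref{crucial} with $\ell=2$ thus gives $\dim X_\sing\le q-2$. So the complete intersection $X$ is normal. Being a cone, it is connected, and hence it is an irreducible variety. By \cite[Theorem 0.1 and Proposition 1.4]{Mus}, a complex variety of dimension $q$ which is locally a complete intersection has rational singularities if and only if it satisfies the inequalities of Proposition \ref{crucial}. Therefore $X$ has rational singularities.

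We return to $M$. By \eqref{cone}, the coordinate ring of $X$ is $\gr_\fm A_j$. We use Elkik's theorem \cite{Elk} in the form proved by Murayama \cite[Proposition 4.17]{Mur}: if $R$ is a quasi-excellent local $\mathbb Q$-algebra, $x$ is a nonzerodivisor in its maximal ideal, and $R/xR$ has rational singularities, then so does $R$.

Let $R$ be the localization of the extended Rees algebra $A_j[x,x^{-1}\fm]$ at its homogeneous maximal ideal. It is excellent, and $R/xR$ is the local ring of $X$ at $0$. So $R$ has rational singularities. The ideal $\fm A_j[x,x^{-1}]$ contracts to a homogeneous prime of the Rees algebra. Hence $R'=A_j[x]_{\fm A_j[x]}$ is a localization of $R$, and it too has rational singularities. Finally, $A_j\to R'$ is faithfully flat and essentially smooth, so a resolution of $A_j$ pulls back to a resolution of $R'$. By flat base change, $A_j$ has rational singularities.
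\end{proof}

\section{Optimality of the bounds; proof of Theorem \ref{main-4}}\label{examples}

For integers $0<\kappa_1<\dots<\kappa_d$, consider the submanifold
\begin{equation}\label{ex}
\im w_\beta=|z_1|^{2\kappa_\beta},\qquad\beta=1,\dots,d.
\end{equation}
Here $Q_\beta=\tau_\beta+2\sqrt{-1}\,(z_1\chi_1)^{\kappa_\beta}$. The value at $0$ of $(\operatorname{ad}L_1)^{\kappa_\beta-1}(\operatorname{ad}\tilde L_1)^{\kappa_\beta}L_1$ is a nonzero multiple of $\partial/\partial\tau_\beta$. Together with homogeneity, this shows that \eqref{ex} is of finite type with $m_\beta=2\kappa_\beta$.

\begin{proof}[Proof of Theorem \ref{main-4}]
Take $\kappa_\beta=2\beta$. Let $x_i$ be the first component of $t^i$, and put $\xi_i=(x_ix_{i+1})^2$ for $1\le i\le j-1$. By induction on $j$, we have $v^j=(t^j,\nu)$ with
\begin{equation}\label{nu}
\nu_\beta=2\sqrt{-1}\,\sum_{i=1}^{j-1}(-1)^{j-1-i}\,\xi_i^{\,\beta},\qquad\beta=1,\dots,d.
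\end{equation}

For (i), let $a=\max(0,\lceil(j+n-1-s)/2\rceil)$. Then $2a\le j$, and $\fp=(x_2,x_4,\dots,x_{2a})$ is a prime of height $a$. Every $\xi_i$ with $i\le2a$ lies in $\fp^2$. By \eqref{nu},
\[
r(\fp)\le n+\max(0,j-1-2a)\le s.
\]
Thus $\Delta^j_s\subset\fp$ and $\Ht\Delta^j_s\le a$. The opposite inequality follows from \eqref{codim}.

Now let $a=\lfloor(j-1)/2\rfloor$, and let $\fp$ be generated by $x_2,x_4,\dots,x_{2a}$ and the components of $t^j$. This prime has height $n+a$, and $\fp^2$ contains all the $\xi_i$, hence all the $\nu_\beta$. In particular $(v^j)\subset\fp$. If $j\le2d$, then $\Ht\fp<N$, so $v^j$ is not flat. If $2d+1\le j\le2d+2k+2$, then $(A_j)_\fp$ has dimension $a-d\le k$ and embedding dimension $a$. It is therefore not regular, which proves (iii).

It remains to prove the second assertion of (ii). Since $v^{j+1}(0,\cdot)=v^j$, we may take $j=2d$. Suppose that $t^{2d}=0$ and $\nu_1=\dots=\nu_{d-1}=0$. Then $\xi_{2d-1}=0$. By \eqref{nu}, the two $(d-1)$-tuples $(\xi_1,\xi_3,\dots,\xi_{2d-3})$ and $(\xi_2,\xi_4,\dots,\xi_{2d-2})$ have the same power sums in degrees $1,\dots,d-1$. Newton's identities show that they agree up to order, and so $\nu_d=0$. Hence the image of $v^{2d}$ contains no point $(0,\dots,0,w_d)$ with $w_d\ne0$.
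\end{proof}

\begin{Rem}\label{rem-sub}
In this example the open mapping $v^{2d+1}$ is a submersion at no point of its zero fiber. Indeed, at such a point $\xi_{2d}=0$, and Newton's identities show that $(\xi_1,\xi_3,\dots,\xi_{2d-1})$ and $(\xi_2,\xi_4,\dots,\xi_{2d})$ agree up to order. The $\xi_i$ thus take at most $d-1$ distinct nonzero values. The differential of $\xi_i$ vanishes wherever $\xi_i$ does, so by \eqref{nu} the differential of $\nu$ has rank at most $d-1$.
\end{Rem}

\begin{Rem}\label{rem-rat}
Let $m\ge2d$ be even, and take $n=1$ and $2\kappa_\beta=m-2(d-\beta)$ in \eqref{ex}, so that $m_d=m$. For $j\ge2d+1$, $A_j$ is the completion of a graded complete intersection of degrees $m_1,\dots,m_d$ in $j-1$ variables. A graded ring with rational singularities has negative $a$-invariant \cite{Wat}, which here means that $\sum m_\beta<j-1$. Rational singularities therefore require $j\ge dm-d(d-1)+2$. For fixed $d$, the ratio of the bound in Theorem \ref{main-3} (ii) to this number tends to $2$ as $m\to\infty$.
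\end{Rem}

\end{document}
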